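\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Diff}{\operatorname{Diff}}
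\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Jordan property without K\"ahler conditions]
{Jordan property for automorphism groups of compact complex spaces without K\"ahler conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any compact complex space. We prove that $\Aut(X)$ is Jordan if and only if its group of connected components is Jordan. We also prove that the Jordan property is inherited from any invariant compact subspace, and that it passes from an arbitrary compact base to vector bundles, to projective bundles and to a wide class of fibrations. This answers a question of Meng, Perroni and Zhang and removes Fujiki's class $\mathcal{C}$ from their theorem on invariant subspaces. As an application, every compact analytic subset of a homogeneous complex manifold has a Jordan automorphism group. The proofs rest on a topological theorem: inside the diffeomorphism group of a compact manifold, an extension of a Jordan group by a connected Lie group is Jordan.
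\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\C$ throughout. Complex spaces are reduced unless stated otherwise, and complex manifolds are connected.

A group is called {\it Jordan} if there is a constant $J$ such that each of its finite subgroups contains an abelian subgroup of index at most $J$. It is {\it strongly Jordan} if, in addition, its finite abelian subgroups need only a bounded number of generators. The name was introduced by Popov \cite{Pop11} and refers to Jordan's theorem that $\GL_n(\C)$ has this property.

The central problem of the subject in complex geometry is whether $\Aut(X)$ is Jordan for every compact complex space $X$. The answer is positive for projective varieties (Meng and Zhang \cite{MZ18}), for normal compact K\"ahler spaces (Kim \cite{Kim18}) and for spaces in Fujiki's class $\mathcal{C}$ (Meng, Perroni and Zhang \cite{MPZ22}). Outside this class it is known for surfaces (Prokhorov and Shramov \cite{PS21}) and for several special families, such as the parallelizable manifolds (Golota \cite{Gol23}). A survey is given in \cite{LMZ25}.

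The neutral component $\Aut_0(X)$ is a connected Lie group, and so it is always Jordan (cf.~\cite{BW65}, \cite{Pop18}). The standard way to pass to $\Aut(X)$ is to show that the finite subgroups of $\Aut(X)/\Aut_0(X)$ have bounded order. This holds for K\"ahler manifolds by Fujiki \cite{Fuj78} and Lieberman \cite{Lie78}, and for manifolds in $\mathcal{C}$ by Jia and Meng \cite[Corollary 1.4]{JM22}. One asks for boundedness because an extension of Jordan groups need not be Jordan. Indeed, the counterexamples of Zarhin \cite{Zar14} for birational maps and of Csik\'os, Pyber and Szab\'o \cite{CPS14} for diffeomorphisms consist of central extensions of abelian groups by cyclic groups.

Our first theorem says that this extension problem never arises for automorphism groups.

\begin{theorem}\label{thm-components}
Let $X$ be a compact complex space. Then $\Aut(X)$ is strongly Jordan if and only if the discrete group $\Aut(X)/\Aut_0(X)$ is Jordan.
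\end{theorem}

The main theorem of \cite{MPZ22} states that the group $\Aut(X,Z)$ of automorphisms of a complex manifold $X$ preserving a compact subspace $Z$ is strongly Jordan when $Z$ is in $\mathcal{C}$. We show that the Jordan property of $\Aut(Z)$ is all that is needed.

\begin{theorem}\label{thm-subspace}
Let $X$ be an irreducible complex space, not necessarily compact, and let $Z\subseteq X$ be a non-empty compact analytic subset. If $\Aut(Z)$ is Jordan, then $\Aut(X,Z)$ is strongly Jordan.
\end{theorem}

In \cite[Question 3.2]{MPZ22} it is asked whether the Jordan property passes from a complex manifold to its vector bundles and to their projective completions. Here is the complete answer.

\begin{theorem}\label{thm-bundle}
Let $X$ be a compact complex manifold such that $\Aut(X)$ is Jordan, and let $\cE$ be a holomorphic vector bundle of positive rank on $X$. Then the group $\Aut(\cE\to X)$ of bundle automorphisms and the full automorphism groups $\Aut(\PP(\cE))$ and $\Aut(\PP(\cE\oplus\cO))$ are strongly Jordan. If $X$ is not compact, all three groups can fail to be Jordan.
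\end{theorem}

Much more general fibres can be allowed, as well as arbitrary degenerations. For a surjective holomorphic map $f\colon X\to Y$, let $\Aut(X,f)$ be the group of those automorphisms of $X$ which descend to automorphisms of $Y$.

\begin{theorem}\label{thm-fibration}
Let $f\colon X\to Y$ be a surjective holomorphic map with connected fibres between compact complex manifolds. Suppose that, over some dense Zariski open subset of $Y$, each fibre $F$ is smooth and satisfies one of the following conditions:
\begin{enumerate}
\item $\Aut(F)/\Aut_0(F)$ has bounded finite subgroups (e.g., $F$ is in $\mathcal{C}$);
\item the tangent bundle or the cotangent bundle of $F$ is globally generated;
\item some Chern number of $F$ is non-zero.
\end{enumerate}
If $\Aut(Y)$ is Jordan, then $\Aut(X,f)$ is strongly Jordan.
\end{theorem}

Earlier results on fibrations with fibre $\PP^1$ can be found in \cite{Shr19} and \cite{BZ23}. The theorems above have the following unconditional consequences. Case (1) contains the theorems of Meng--Zhang on complex projective varieties and of Golota on parallelizable manifolds. Case (2) includes all singular irreducible compact threefolds, an application anticipated in \cite[Remark 3.4]{MPZ22}.

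\begin{corollary}\label{cor-cases}
Let $X$ be a complex space. Then $\Aut(X)$ is strongly Jordan in each of the following cases:
\begin{enumerate}
\item $X$ is a compact analytic subset of a homogeneous space, compact or not, of a connected complex Lie group;
\item $X$ is irreducible, and its singular locus is non-empty, compact and of dimension at most $2$.
\end{enumerate}
\end{corollary}

We do not decide whether $\Aut(X)$ is Jordan for every compact $X$. Our results reduce that problem to discrete groups, and to manifolds without invariant subspaces.

\begin{corollary}\label{cor-minimal}
Suppose that there is a compact complex space whose automorphism group is not Jordan. Then there is an irreducible one $X$ of the least possible dimension, and any such $X$ has the following properties.
\begin{enumerate}
\item Every orbit of $\Aut(X)$ is Zariski dense. In particular, $X$ is smooth.
\item $\Aut(X)/\Aut_0(X)$ is not Jordan. In particular, it is not linear over $\C$.
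\item There is no $f\colon X\to Y$ with fibres as in Theorem \ref{thm-fibration}, $\dim Y<\dim X$ and $\Aut(X,f)=\Aut(X)$.
\end{enumerate}
\end{corollary}

\par\vskip 1pc\noindent
{\bf Our approach, and how it differs from earlier ones:}

In the K\"ahler case, positivity bounds the volumes of graphs of automorphisms, and this controls the components of $\Aut(X)$. No such bound is available for us. We replace it by the following statement, in which no complex structure appears.

\begin{theorem}\label{thm-top}
Let $N$ be a connected Lie group acting smoothly and effectively on a compact smooth manifold $M$.
\begin{enumerate}
\item There is a constant $C$ such that every finite group $G\le\Diff(M)$ normalizing $N$ has a subgroup $H$ with $[G:H]\le C$ and $|[H,H]\cap N|\le C$.
\item Let $\Gamma\le\Diff(M)$ contain $N$ as a normal subgroup. Then $\Gamma$ is strongly Jordan if and only if $\Gamma/N$ is Jordan.
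\end{enumerate}
\end{theorem}

The essential case is that of a circle acting freely. The class in $H^3(-,\Z)$ of the relevant central extension is then the transgression of the Chern class of the circle bundle. This Chern class is nilpotent, and the Leibniz rule turns its nilpotence into a bound for the order of the extension class. Differentiating a vanishing power of a class of degree two is an idea that goes back to Blanchard \cite{Bla56}. What makes it work here is that, for a finite group and {\it integral} coefficients, the one differential that could interfere starts in a group of bounded exponent.

For line bundles over closed real surfaces, bounds of this kind were proved by other means by Mundet i Riera \cite[Proposition 2.10]{Mun17} and by Mundet i Riera and S\'aez-Calvo \cite[\S 5]{MSC22}; see also \cite{Mun18} on lifting finite group actions to line bundles. In the proof of Theorem \ref{thm-subspace}, the passage to a compactified normal bundle follows \cite{MPZ22}. The non-compact example in Theorem \ref{thm-bundle} uses the theta group construction of \cite{Zar14}, \cite{CPS14} and \cite{Zar19}.

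\vskip 2mm
By Theorem \ref{thm-components}, the first half of the next question is equivalent to the general problem. We know no counterexample even to the second half.

\begin{question}
Let $X$ be a compact complex manifold. Is $\Aut(X)/\Aut_0(X)$ Jordan? Does it have bounded finite subgroups?
\end{question}

\section{Preliminaries}

\begin{notation}\label{notation}
\leavevmode
\begin{enumerate}
\item Smooth manifolds have no boundary, and need not be connected. A {\it torus} is a group $(S^1)^r$ with $r\ge 0$.
\item A quantity attached to a finite subgroup $G$ of a given group is {\it bounded} if it has an upper bound independent of $G$. A group has {\it bounded finite subgroups} if $|G|$ is bounded.
\item For a group $D$ and an integer $e\geq 1$, we write $D^e$ for the subgroup generated by all $e$-th powers.
\item For a coherent sheaf $\cE$ on a complex space $X$, we write $\Aut(\cE\to X)$ for the group of pairs $(g,\varphi)$, where $g\in\Aut(X)$ and $\varphi\colon g_*\cE\to\cE$ is an isomorphism of $\cO_X$-modules. For a vector bundle, this is the group of fibrewise linear automorphisms of the total space.
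\item A homomorphism $\rho\colon\Gamma\to\Gamma'$ is {\it relatively Jordan} if every finite subgroup $G\le\Gamma$ with $\rho(G)$ abelian has an abelian subgroup of bounded index. In this case, if $\Gamma'$ is Jordan, then so is $\Gamma$.
\end{enumerate}
\end{notation}

The automorphism group of a compact complex space $X$ is a complex Lie group acting holomorphically (cf.~\cite{Dou66}). It lifts to a suitable resolution of singularities of $X$ by \cite[Theorem 13.2]{BM97}, and holomorphic actions of Lie groups lift to holomorphic actions (cf.~\cite[Lemma 3.2]{JM22}). We call such a resolution {\it equivariant}.

We use two classical facts. By {\it Minkowski's theorem}, the automorphism group of a finitely generated abelian group has bounded finite subgroups. By {\it Cartan's lemma}, an automorphism of finite order of an irreducible complex space is trivial if it fixes a point and acts unipotently on the Zariski tangent space there (cf.~\cite[\S 2.2]{Akh95}).

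\begin{theorem}[Mann--Su {\cite[Theorem 2.5]{MS63}}]\label{thm-MS}
For each compact smooth manifold $M$ there is an integer $r$ such that every finite abelian subgroup of $\Diff(M)$ is generated by $r$ elements.
\end{theorem}

The disconnected case of this theorem follows from the connected one by passing to the subgroup preserving each component. In particular, a Jordan subgroup of $\Diff(M)$ is strongly Jordan. The next lemma is standard.

\begin{lemma}\label{lem-commutator}
Let $H$ be a finite group with $|[H,H]|\le m$, all of whose abelian subgroups are generated by $r$ elements. Then $H$ has an abelian subgroup of index at most $m!\,m^r$.
\end{lemma}

\begin{proof}
The centralizer $H_1$ of $[H,H]$ has index at most $m!$, and $[H_1,H_1]$ is central in $H_1$. Let $A$ be a maximal abelian subgroup of $H_1$. Then $h\mapsto[h,-]$ is a homomorphism $H_1\to\Hom(A,[H_1,H_1])$ with kernel $A$. Hence $[H_1:A]\le m^r$.
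\end{proof}

Let $L$ be a Lie group with finitely many components and neutral component $N$. Every compact subgroup of $L$ lies in a maximal one. A maximal compact subgroup meets every component of $L$, and intersects $N$ in a maximal compact subgroup of $N$. The maximal compact subgroups of $N$ are connected and conjugate to each other. See \cite[Chapter XV, \S 3]{Hoc65} for these facts.

\begin{lemma}\label{lem-tori}
Let $N$ be a connected Lie group. There are a constant $C$ and finitely many tori $T_1,\dots,T_s\le N$ with the following property. If $G$ is a finite subgroup of a Lie group with neutral component $N$, then $G$ normalizes an $N$-conjugate $T$ of some $T_i$ such that $[G\cap N:G\cap T]\le C$.
\end{lemma}

\begin{proof}
Fix a maximal compact subgroup $K$ of $N$, and let $r$ be its rank. The group $G$ lies in a maximal compact subgroup of $GN$. So, after conjugating by an element of $N$, we may assume that $G$ normalizes $K$ and that $D:=G\cap N$ lies in $K$.

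By Jordan's theorem, $D$ has an abelian subgroup of bounded index. By the theorem of Borel and Serre \cite{BS53}, every finite abelian subgroup of $K$ normalizes a maximal torus. Since the Weyl group is finite, there is a constant $J=J(K)$ such that some subgroup $D_0\le D$ of index at most $J$ lies in a maximal torus $S$ of $K$. Put $e:=J!$ and $A:=D^e$. Then $A$ is normal in $G$ and $D_0^e\le A\le D_0$. Hence $[D:A]\le Je^r$.

Let $K_A$ be the neutral component of the centralizer of $A$ in $K$. It is normalized by $G$ and contains $S$, so its centre contains $A$. A closed connected subgroup of $K$ containing $S$ is determined by its set of roots. Thus $K_A$ belongs to one of finitely many conjugacy classes. Let $T$ be the neutral component of the centre of $K_A$. Then $T$ is normalized by $G$ and belongs to one of finitely many conjugacy classes. Moreover, $[A:A\cap T]$ is at most the number of components of that centre, which is bounded.
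\end{proof}

\begin{lemma}\label{lem-lift}
A Lie group $L$ with finitely many components has a finite subgroup meeting every component.
\end{lemma}

\begin{proof}
This is well known. We may replace $L$ first by a maximal compact subgroup, and then by the normalizer of a maximal torus $S$. Now $Q:=L/S$ is finite, say of order $q$. The extension class in $H^2(Q,S)$ is killed by $q$, so it comes from $H^2(Q,S[q])$, where $S[q]$ is the $q$-torsion of $S$. Hence $L$ contains an extension of $Q$ by the finite group $S[q]$ which maps onto $Q$.
\end{proof}

For a torus $T$ acting smoothly and effectively on a connected manifold $M$, let $M^\circ\subseteq M$ be the set of points with trivial stabilizer. By the principal orbit theorem \cite[Chapter IV, Theorem 3.1]{Bre72}, the set $M^\circ$ is open and dense, and it is a principal $T$-bundle over the connected manifold $M^\circ/T$.

\begin{lemma}\label{lem-finite-type}
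If $M$ is compact, then $M^\circ/T$ has the homotopy type of a finite complex.
\end{lemma}

\begin{proof}
By \cite{Ill83}, the space $M/T$ has a finite triangulation such that the stabilizer is constant over each open simplex. So $M^\circ/T$ is the complement of a subcomplex in a finite complex.
\end{proof}

\section{Proofs of Theorems \ref{thm-top} and \ref{thm-components}}

The following proposition is the key to the paper. We shall also need it for some non-compact manifolds.

\begin{proposition}\label{prop-key}
Let a torus $T$ act smoothly and effectively on a connected manifold $M$. Put $B:=M^\circ/T$, and assume that $H^*(B,\Z)$ is a finitely generated abelian group. Then there is a constant $C$ such that every finite group $G\le\Diff(M)$ normalizing $T$ has a subgroup $H$ with $[G:H]\le C$ and $|[H,H]\cap T|\le C$.
\end{proposition}

\begin{proof}
We first attach an integer $m(\chi)\ge 1$ to each character $\chi\colon T\to S^1$. Let $c\in H^2(B,\Z)$ be the Chern class of the line bundle associated with $M^\circ\to B$ and $\chi$. Let $t\ge 1$ annihilate the torsion subgroup of $H^*(B,\Z)$. Since $B$ is finite-dimensional, there is a least $k\ge 1$ such that $c^k$ is torsion. Then $c^{k-1}$ has infinite order, so there is a homomorphism
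$$\lambda\colon H^{2k-2}(B,\Z)\to\Z\quad\text{with}\quad \ell:=\lambda(c^{k-1})>0.$$
Put $m(\chi):=t^2k\ell$. No finite group enters this definition.

Now let $G$ be as in the statement. It acts on the character lattice of $T$ and on $H^*(B,\Z)$. Let $H$ be the subgroup acting trivially on both. By Minkowski's theorem, $[G:H]$ is bounded. The group $K:=HT$ is a compact Lie group in which $T$ is central, and $Q:=K/T$ is finite. We claim that
\begin{equation}\label{eq-claim}
\text{for every $\chi$, the character $\chi^{m(\chi)}$ extends to a character of $K$.}
\end{equation}

Write $\mathrm{B}K$ for the classifying space of $K$, and $M^\circ_K$ for the Borel construction of $M^\circ$. Since $T$ acts freely on $M^\circ$, we have a map of homotopy fibre sequences
\[
\xymatrix{
B\ar[r]\ar[d] & M^\circ_K\ar[r]\ar[d] & \mathrm{B}Q\ar@{=}[d]\\
\mathrm{B}T\ar[r] & \mathrm{B}K\ar[r] & \mathrm{B}Q,
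}
\]
where the left vertical arrow classifies $M^\circ\to B$. The group $Q$ acts trivially on the cohomology of both fibres. We compare the two Serre spectral sequences with integral coefficients. Recall that $H^2(\mathrm{B}K,\Z)=\Hom(K,S^1)$, naturally in the compact Lie group $K$.

Let $x\in H^2(\mathrm{B}T,\Z)$ correspond to $\chi$. In the spectral sequence of the lower row we have $d_2x=0$, because $H^1(\mathrm{B}T,\Z)=0$. For the same reason its term $E_3^{3,0}$ equals $H^3(Q,\Z)$. Put
$$\beta:=d_3x\in H^3(Q,\Z).$$
All later differentials vanish on $E^{0,2}$ for degree reasons. Hence $\chi^m$ extends to $K$ if $m\beta=0$.

From now on, $E_r^{p,q}$ denotes the spectral sequence of the upper row, so that
$$E_2^{p,q}=H^p(Q,H^q(B,\Z)).$$
By naturality, the class $c\in E_2^{0,2}$ satisfies $d_2c=0$, and $d_3c$ is represented by $\beta$. Since $tc^k=0$, the Leibniz rule gives
$$0=d_3(tc^k)=tk\,\beta\,c^{k-1}\quad\text{in } E_3^{3,2k-2}.$$
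This means that the element $tk\,\beta\,c^{k-1}$ of $E_2^{3,2k-2}$ lies in the image under $d_2$ of
$$E_2^{1,2k-1}=\Hom(Q,H^{2k-1}(B,\Z)).$$
As $Q$ is finite, the latter group is killed by $t$. Therefore
$$t^2k\,\beta\,c^{k-1}=0\quad\text{in } H^3(Q,H^{2k-2}(B,\Z)).$$
Here $\beta\,c^{k-1}$ is the image of $\beta$ under the coefficient homomorphism $\Z\to H^{2k-2}(B,\Z)$ sending $1$ to $c^{k-1}$. Applying $\lambda$ to the coefficients, we get $t^2k\ell\,\beta=0$ in $H^3(Q,\Z)$. This proves \eqref{eq-claim}.

A character of $K$ is trivial on $[H,H]$. Thus, if $\chi_1,\dots,\chi_r$ is a fixed basis of the character lattice of $T$, then $[H,H]\cap T$ lies in the common kernel of the characters $\chi_i^{m(\chi_i)}$. So its order is at most $m(\chi_1)\cdots m(\chi_r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-top}]
If a diffeomorphism normalizes $N$, then the induced automorphism of $N$ has a closed graph, and hence is continuous. So a subgroup of $\Diff(M)$ containing $N$ as a normal subgroup of finite index is a Lie group with neutral component $N$.

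(1) Assume first that $M$ is connected. We apply Lemma \ref{lem-tori} to $G\le GN$. After conjugating $G$ by an element of $N$, we may assume that $G$ normalizes a torus $T$ from a fixed finite list, and that $[G\cap N:G\cap T]$ is bounded. By Lemma \ref{lem-finite-type} and Proposition \ref{prop-key}, there is a subgroup $H\le G$ of bounded index such that $[H,H]\cap T$ has bounded order. The index of $[H,H]\cap T$ in $[H,H]\cap N$ is at most $[G\cap N:G\cap T]$. This proves (1) for connected $M$.

In general, let $M_1,\dots,M_s$ be the components of $M$. Passing to a subgroup of index at most $s!$, we may assume that $G$ preserves each of them. Let $G_i$ and $N_i$ be the images of $G$ and $N$ in $\Diff(M_i)$, and let $H_i\le G_i$ be given by the connected case. The intersection $H$ of the preimages of the $H_i$ has bounded index in $G$, and $[H,H]\cap N$ embeds into $\prod_i([H_i,H_i]\cap N_i)$.

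(2) Let $G\le\Gamma$ be finite with abelian image in $\Gamma/N$, and let $H$ be as in (1). Then $[H,H]\le N$, so $[H,H]$ has bounded order. By Theorem \ref{thm-MS} and Lemma \ref{lem-commutator}, the group $G$ has an abelian subgroup of bounded index. In other words,
\begin{equation}\label{eq-relative}
\Gamma\to\Gamma/N\ \text{ is relatively Jordan.}
\end{equation}
Hence $\Gamma$ is strongly Jordan if $\Gamma/N$ is Jordan. Conversely, by Lemma \ref{lem-lift}, every finite subgroup of $\Gamma/N$ is the image of a finite subgroup of $\Gamma$. So $\Gamma/N$ is Jordan if $\Gamma$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-components}]
Let $M$ be an equivariant resolution of $X$, and apply Theorem \ref{thm-top}(2) to $\Gamma=\Aut(X)$ and $N=\Aut_0(X)$.
\end{proof}

\section{Proof of Theorem \ref{thm-subspace}}

The next statement extends \cite[Theorem 3.1]{MPZ22} from vector bundles on K\"ahler manifolds to sheaves on arbitrary compact spaces.

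\begin{proposition}\label{prop-sheaf}
Let $X$ be an irreducible compact complex space and $\cE$ a torsion-free coherent sheaf on $X$. Then the homomorphism $\Aut(\cE\to X)\to\Aut(X)$ is relatively Jordan. Moreover, the finite abelian subgroups of $\Aut(\cE\to X)$ need only a bounded number of generators.
\end{proposition}

\begin{proof}
Put $\Gamma:=\Aut(\cE\to X)$. The kernel $N$ of $\Gamma\to\Aut(X)$ is the group of units of the algebra $\End_{\cO_X}(\cE)$, which is finite-dimensional because $X$ is compact. Thus $N$ is a Zariski open subset of a complex vector space, and hence a connected Lie group.

Let $P$ be the irreducible component dominating $X$ of $\operatorname{Proj}\operatorname{Sym}(\cE\oplus\cO_X)$, with its reduced structure. It is compact, $\Gamma$ acts on it, and the action of $N$ is holomorphic. Over the dense open set where $\cE$ is locally free, $P$ contains the total space of the dual bundle of $\cE$. Since $\cE$ is torsion-free, $\Gamma$ therefore acts effectively on $P$, and also on an equivariant resolution $M$ of $P$. Now apply \eqref{eq-relative} and Theorem \ref{thm-MS}.
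\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-subspace}]
Let $Z_1$ be an irreducible component of $Z$, with ideal sheaf $\cI\subseteq\cO_X$. Let $\cE$ be the quotient of the $\cO_{Z_1}$-module $\cI/\cI^2$ by its torsion. We claim that the natural homomorphism
$$\nu\colon\Aut(X,Z_1)\to\Aut(\cE\to Z_1)$$
is injective on finite subgroups (cf.~\cite[Lemma 2.3]{MPZ22}). Let $g$ be an element of finite order in its kernel. Choose $z\in Z_1$ near which $\cI/\cI^2$ is locally free. Then $g$ fixes $z$ and acts trivially on the outer terms of the exact sequence
$$\cI_z/\fm_{X,z}\cI_z\to\fm_{X,z}/\fm_{X,z}^2\to\fm_{Z_1,z}/\fm_{Z_1,z}^2\to 0.$$
So $g$ acts unipotently on the middle term, and $g=\id$ by Cartan's lemma.

Let $G\le\Aut(X,Z)$ be finite. The stabilizer $G_1$ of $Z_1$ has bounded index in $G$, and $G_1\cong\nu(G_1)$. Since $\Aut(Z)$ is Jordan, some subgroup $G_2\le G_1$ of bounded index has abelian image in $\Aut(Z)$, and hence in $\Aut(Z_1)$. By Proposition \ref{prop-sheaf}, the group $G_2\cong\nu(G_2)$ has an abelian subgroup of bounded index. If $G$ is abelian, the same proposition bounds the number of generators of $G_1$, and thus of $G$.
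\end{proof}

\section{Proof of Theorem \ref{thm-fibration}}

The proof has two steps. Proposition \ref{prop-sheaf} deals with the action on the direct images of some tensor bundles. The finite subgroups in the kernel of this action then turn out to lie, up to bounded index, in a single torus acting over a Zariski open subset of $Y$. To that torus we apply Proposition \ref{prop-key}.

For a complex manifold $F$ with tangent bundle $\cT_F$ and an integer $k\ge1$, put
$$\cV_k(F):=\Omega^1_F\oplus\bigoplus_{j=0}^k\cT_F^{\otimes j}.$$

\begin{lemma}\label{lem-fibre}
Let $F$ be a compact complex manifold satisfying one of the conditions (1)--(3) of Theorem \ref{thm-fibration}. There is an integer $k\ge 1$, depending only on the homeomorphism type of $F$, such that $[D:D\cap\Aut_0(F)]$ is bounded for the finite subgroups $D\le\Aut(F)$ acting trivially on $H^*(F,\cV_k(F))$.
\end{lemma}

\begin{proof}
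Let $n:=\dim F$, let $b$ be the maximum of $\dim H^*(F,\mathbb{F}_p)$ over all primes $p$, and put $k:=n+(n+1)b$. In case (1) there is nothing to prove.

In case (2), a basis of $H^0(F,\Omega^1_F)$ defines a Hermitian metric on $\cT_F$, or a basis of $H^0(F,\cT_F)$ defines one on $\Omega^1_F$. The automorphisms fixing this basis are isometries. So they form a compact Lie group, which has finitely many components.

In case (3) we show that $D$ is trivial. Suppose that $g\in D$ has prime order $p$. By Smith theory, the fixed locus of $g$ has at most $b$ components. A complex symmetric polynomial $P(x_1,\dots,x_n)$ of degree at most $k$ is a linear combination of characters of direct summands of the $\GL_n$-modules $(\C^n)^{\otimes j}$ with $j\le k$. It therefore defines a formal linear combination $P(\cT_F)$ of invariant direct summands of $\cV_k(F)$. As $g$ acts trivially on their cohomology, the Lefschetz number of $g$ on $P(\cT_F)$ equals $\chi(F,P(\cT_F))$. The holomorphic Lefschetz formula \cite[Theorem 4.6]{AS68} gives
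\begin{equation}\label{eq-lefschetz}
\chi(F,P(\cT_F))=\sum_Z\int_Z\ch_g\bigl(P(\cT_F)|_Z\bigr)\,\gamma_Z.
\end{equation}
Here $Z$ runs over the components of the fixed locus, $\ch_g$ is the equivariant Chern character, which is multiplicative, and $\gamma_Z\in H^*(Z,\C)$ does not depend on $P$.

Let $\tau_Z$ be the term of degree zero of $\ch_g(\cT_F|_Z)$. It is a sum of $n$ roots of unity, not all equal to $1$ by Cartan's lemma. So $\tau_Z\ne n$. Choose a homogeneous symmetric polynomial $R$ of degree $n$ whose value on the Chern roots of $F$ has non-zero integral $\rho$, and put
$$P:=R(x_1-1,\dots,x_n-1)\prod_Z(x_1+\dots+x_n-\tau_Z)^{n+1}.$$
Then $\deg P\le k$. By the Riemann--Roch theorem, the left side of \eqref{eq-lefschetz} equals $\rho\prod_Z(n-\tau_Z)^{n+1}\ne0$. The right side vanishes, since $(\ch_g(\cT_F|_Z)-\tau_Z)^{n+1}=0$ for each $Z$. This is a contradiction.
\end{proof}

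For a compact complex manifold $F$, a finite central subgroup of $\Aut_0(F)$ lies in every maximal compact subgroup $K$ of $\Aut_0(F)$. The intersection of $K$ with the centre of $\Aut_0(F)$ is a compact abelian Lie group, independent of $K$. We denote its neutral component by $T(F)$. Thus every finite central subgroup of $\Aut_0(F)$ has a subgroup of bounded index lying in the torus $T(F)$.

\begin{lemma}\label{lem-extend}
Let $f\colon\mathcal{X}\to U$ be a proper holomorphic submersion of complex manifolds with connected fibres $X_y$. Assume that $\fg:=f_*\cT_{\mathcal{X}/U}$ is a vector bundle with fibres $\fg_y=H^0(X_y,\cT_{X_y})$, and that the centres of the Lie algebras $\fg_y$ form a subbundle $\fz$. Then each $y\in U$ has a connected open neighbourhood $W$ with the following properties.
\begin{enumerate}
\item The action of $T(X_y)$ on $X_y$ extends to a smooth action on $f^{-1}(W)$ by holomorphic automorphisms over $W$.
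\item Let $s$ be an automorphism of finite order of $\mathcal{X}$ over $U$ which acts trivially on $\fg$. If $s|_{X_y}=t\in T(X_y)$, then $s=t$ on $f^{-1}(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the existence of the relative Douady space \cite{Pou69}, the automorphisms of the family $f$ are represented by a possibly non-reduced complex space $\mathcal{A}\to U$. The Zariski tangent space of the fibre $\mathcal{A}_y$ at the identity is $\fg_y$. So the embedding dimension of $\mathcal{A}$ at that point is at most $\dim U+\dim\fg_y$. Time-one flows define a holomorphic map $\exp$ over $U$ from the total space of $\fg$ to $\mathcal{A}$. It is an immersion at $0\in\fg_y$, and its source is a manifold of dimension $\dim U+\dim\fg_y$. Hence $\exp$ is a local isomorphism at this point.

Let $v\in\fz_y$ satisfy $\exp(v)=\id$. Extend $v$ to a local section $v'$ of $\fz$. Then $\exp(v')$ is a section of $\mathcal{A}$ through the identity of $X_y$. Near $y$ we can therefore write $\exp(v')=\exp(w)$, where $w$ is a section of $\fg$ with $w(y)=0$. We have $e^{\ad w}=e^{\ad v'}=\id$. Since $w$ is small near $y$, it follows that $\ad w=0$ there. Thus $\tilde v:=v'-w$ is a local section of $\fz$ with $\tilde v(y)=v$ and $\exp(\tilde v)=\id$.

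Apply this to a basis $v_1,\dots,v_r$ of the lattice $\ker(\Lie T(X_y)\to T(X_y))$, and let $W$ be a connected neighbourhood of $y$ on which all the $\tilde v_i$ are defined. The maps $\exp(\sum\theta_i\tilde v_i)$ with $\theta\in(\R/\Z)^r$ give the action in (1).

In (2), the automorphism $s$ fixes each $\tilde v_i$, so it commutes with $t$. Hence $st^{-1}$ has finite order on $f^{-1}(W)$. It induces the identity on $X_y$ and on $W$, so its differential at a point of $X_y$ is unipotent. By Cartan's lemma, $st^{-1}=\id$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-fibration}]
Put $\Gamma:=\Aut(X,f)$. By Theorem \ref{thm-MS}, it is enough to show that $\Gamma\to\Aut(Y)$ is relatively Jordan.

\vskip 2mm\noindent
{\bf Step 1. The sheaf $\cE$ and the open set $U$.}
The fibres over the regular values of $f$ are diffeomorphic to each other. Let $k$ be the integer attached to them by Lemma \ref{lem-fibre}. Let $\cT_{X/Y}$ be the dual of $\Omega^1_{X/Y}$, and put
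$$\cV:=\Omega^1_{X/Y}\oplus\bigoplus_{j=0}^k\cT_{X/Y}^{\otimes j},\qquad
\cE:=\Bigl(\bigoplus_iR^if_*\cV\Bigr)\Big/\text{torsion}.$$
By Grauert's theorem, $\cE$ is coherent. Let $N$ be the kernel of the natural homomorphism $\Gamma\to\Aut(\cE\to Y)$.

There is a dense Zariski open subset $U\subseteq Y$ over which the following hold: $f$ is a submersion; all the $R^if_*\cV$ are locally free; the adjoint map $\fg\to\mathcal{E}nd(\fg)$ of $\fg:=f_*\cT_{X/Y}$ has constant rank; and each fibre satisfies one of the conditions (1)--(3). An arbitrary intersection of closed analytic subsets is analytic. So we may replace $U$ by the union of its translates, and assume that it is $\Gamma$-invariant. Put $\mathcal{X}:=f^{-1}(U)$. This is a connected manifold.

Over $U$, the sheaf $\cV$ is flat and all of its direct images are locally free. So they commute with base change (cf.~\cite[Chapter III, \S 3]{BS76}). Therefore Lemma \ref{lem-extend} applies to $\mathcal{X}\to U$, and $N$ acts trivially on $H^*(X_y,\cV_k(X_y))$ for each $y\in U$. In particular, $N|_{X_y}$ centralizes $\Aut_0(X_y)$. By Lemma \ref{lem-fibre} and the paragraph preceding Lemma \ref{lem-extend}, there is a constant $C_y$ such that every finite subgroup of $N$ has a subgroup of index at most $C_y$ whose restriction to $X_y$ lies in $T(X_y)$. Let $W_y$ be the neighbourhood given by Lemma \ref{lem-extend}. By part (2) of that lemma,
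\begin{equation}\label{eq-local}
\begin{gathered}
\text{every finite subgroup of $N$ has a subgroup of index at most $C_y$}\\
\text{which acts on $f^{-1}(W_y)$ through $T(X_y)$.}
\end{gathered}
\end{equation}
Put $e_y:=C_y!$.

\vskip 2mm\noindent
{\bf Step 2. A torus acting on $\mathcal{X}$.}
Fix $o\in U$, and put $e:=e_o$ and $r:=\dim T(X_o)$. Let $A$ be the group generated by the $e$-th powers of all elements of finite order in $N$. It is normal in $\Gamma$. An automorphism of $\mathcal{X}$ is determined by its restriction to $f^{-1}(W_o)$. So, by \eqref{eq-local}, restriction embeds $A$ into the torsion subgroup $(\Q/\Z)^r$ of $T(X_o)$. In particular, $A$ is an abelian torsion group, and $[A:A^m]\le m^r$ for all $m\ge1$.

For each $y\in U$, the subgroup $A^{e_y}$ has finite index in $A$ and, by \eqref{eq-local}, acts on $f^{-1}(W_y)$ through the compact group $T(X_y)$. Cover $U$ by countably many of the sets $W_y$. By a diagonal argument, every sequence in $A$ has a subsequence which converges locally uniformly on $\mathcal{X}$, together with its sequence of inverses. So the closure $\overline{A}$ of $A$ in $\Aut(\mathcal{X})$, for the compact-open topology, is a compact group. Restriction to $f^{-1}(W_o)$ embeds it continuously into $T(X_o)$. Thus $\overline{A}$ is a compact abelian Lie group.

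Let $T$ be the neutral component of $\overline{A}$. It is a torus which acts effectively on $\mathcal{X}$ over $U$, and it is normalized by $\Gamma$. The closure of $A^{e_y}$ has finite index in $\overline{A}$, so it contains $T$. Hence $T$ acts on $f^{-1}(W_y)$ through a continuous homomorphism $T\to T(X_y)$, and the action of $T$ is smooth.

If $D\le N$ is finite and $D_0\le D$ is the subgroup given by \eqref{eq-local} for $y=o$, then $D_0^e\le A$ and $[D_0:D_0^e]\le e^r$. Therefore
\begin{equation}\label{eq-index}
[D:D\cap T]\le C_o\,e^r\,[\overline{A}:T]\quad\text{for every finite subgroup } D\le N.
\end{equation}

\vskip 2mm\noindent
{\bf Step 3. Finiteness of cohomology.}
The torus $T$ acts effectively on $X_o$. Parallel transport for a $T$-invariant Ehresmann connection shows that $\mathcal{X}\to U$ is a locally trivial bundle of $T$-manifolds. Hence $B:=\mathcal{X}^\circ/T$ is a fibre bundle over $U$ with fibre $X_o^\circ/T$. This fibre has the homotopy type of a finite complex by Lemma \ref{lem-finite-type}. So does $U$, because $Y$ can be triangulated with the analytic set $Y\setminus U$ as a subcomplex. By the Serre spectral sequence, $H^*(B,\Z)$ is finitely generated.

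\vskip 2mm\noindent
{\bf End of the proof.}
Let $G\le\Gamma$ be finite with abelian image in $\Aut(Y)$. By Proposition \ref{prop-sheaf}, some subgroup $G_1\le G$ of bounded index has abelian image in $\Aut(\cE\to Y)$. This means that $[G_1,G_1]\le N$. By Step 3, Proposition \ref{prop-key} applies to the action of $T$ on $\mathcal{X}$. It gives a subgroup $H\le G_1$ of bounded index such that $[H,H]\cap T$ has bounded order. By \eqref{eq-index}, the order of $[H,H]$ is bounded. Now Theorem \ref{thm-MS} for $X$ and Lemma \ref{lem-commutator} give an abelian subgroup of bounded index in $H$, and hence in $G$.
\end{proof}

\section{Proofs of Theorem \ref{thm-bundle} and of the corollaries}

We begin with the example showing that compactness cannot be dropped.

\begin{example}\label{ex-annuli}
Let $S:=\{s\in\C\,:\,|\operatorname{Im}s|<1\}$ and $X:=(S/\Z)^2$, a product of two annuli. The universal cover $S^2$ is a bidisc. The normalizer of $\Z^2$ in $\Aut(S^2)=\operatorname{PSL}_2(\R)^2\rtimes\Z/2$ contains the group $\R^2$ of real translations with finite index. So $\Aut(X)$ has an abelian subgroup of finite index, and is Jordan.

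For a prime $p$, consider the automorphisms
$$a(s,t,v):=(s+\tfrac1p,\,t,\,e^{2\pi it}v),\qquad b(s,t,v):=(s,\,t+\tfrac1p,\,v)$$
of $S^2\times\C$. Their commutator multiplies $v$ by a primitive $p$-th root of unity, and $a^p$ and $b^p$ commute with both $a$ and $b$. The quotient $\mathcal{L}_p:=(S^2\times\C)/\langle a^p,b^p\rangle$ is a holomorphic line bundle on $X$. The maps $a$ and $b$ generate a non-abelian subgroup $G_p$ of order $p^3$ of $\Aut(\mathcal{L}_p\to X)$. Every abelian subgroup of $G_p$ has index at least $p$.

The group $G_p$ acts effectively on $\mathcal{L}_p\oplus\mathcal{L}_p^{-1}$, and for odd $p$ also on its projectivization. This bundle has $c_1=0$, and $X$ is homotopy equivalent to $(S^1)^2$, so the bundle is topologically trivial. As $X$ is Stein, it is holomorphically trivial by the Oka--Grauert principle. Thus, for $\cE:=\cO_X^{\oplus2}$, each of the groups $\Aut(\cE\to X)$, $\Aut(\PP(\cE))$ and $\Aut(\PP(\cE\oplus\cO))$ contains $G_p$ for all odd primes $p$. None of them is Jordan.
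\end{example}

\begin{proof}[Proof of Theorem \ref{thm-bundle}]
The last assertion is Example \ref{ex-annuli}, and the assertion on $\Aut(\cE\to X)$ follows from Proposition \ref{prop-sheaf}. Since $\cE$ is arbitrary, it remains to treat $\pi\colon P:=\PP(\cE)\to X$. By Theorem \ref{thm-fibration}, the group $\Aut(P,\pi)$ is Jordan. By Minkowski's theorem and Theorem \ref{thm-MS}, it is enough to show that every $g\in\Aut(P)$ acting trivially on $H^2(P,\Z)$ belongs to $\Aut(P,\pi)$.

Let $\ell$ be a line in a fibre of $\pi$, and put $h:=\pi\circ g|_\ell\colon\ell\to X$. The bundle $\cT_P|_\ell$ is an extension of a trivial bundle by an ample one, so it is globally generated. Hence so is $h^*\cT_X$, which is a quotient of $(g^*\cT_P)|_\ell\cong\cT_P|_\ell$. On the other hand,
$$\deg h^*\cT_X=\int_\ell g^*\pi^*c_1(X)=\int_\ell\pi^*c_1(X)=0.$$
Therefore $h^*\cT_X$ is trivial. As $\cT_\ell$ has degree $2$, the map $dh\colon\cT_\ell\to h^*\cT_X$ vanishes, and $h$ is constant. It follows that $g$ maps each fibre of $\pi$ into a fibre. The same holds for $g^{-1}$. Since $\pi$ has local sections, $g$ descends to an automorphism of $X$.
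\end{proof}

If $X$ is a compact complex space with irreducible components $X_i$, then a subgroup of finite index of $\Aut(X)$ embeds into $\prod_i\Aut(X_i)$. So $\Aut(X)$ is (strongly) Jordan if all the $\Aut(X_i)$ are. We use this freely below.

\begin{proof}[Proof of Corollary \ref{cor-minimal}]
By the preceding remark, there is an irreducible counterexample $X$ of the least possible dimension. If the Zariski closure $Z$ of some orbit were not all of $X$, then $\Aut(Z)$ would be Jordan. By Theorem \ref{thm-subspace}, so would be $\Aut(X)=\Aut(X,Z)$. This proves (1). Assertions (2) and (3) follow from Theorems \ref{thm-components} and \ref{thm-fibration}.
\end{proof}

For Corollary \ref{cor-cases} we need to know that the algebraic reduction is regular when there are no invariant subspaces.

\begin{lemma}\label{lem-reduction}
Let $X$ be a compact complex manifold whose only $\Aut(X)$-invariant closed analytic subsets are $\emptyset$ and $X$. Then there is a holomorphic submersion $f\colon X\to Y$ with connected fibres onto a Moishezon manifold such that $\Aut(X,f)=\Aut(X)$ and every holomorphic map from $X$ to a projective variety is constant on the fibres of $f$.
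\end{lemma}

\begin{proof}
Let $a$ be the algebraic dimension of $X$. Recall that meromorphic functions on $X$ are algebraically independent if and only if their differentials are generically independent. For each $a$-tuple $\varphi$ of meromorphic functions, the points at which $\varphi$ is not a holomorphic submersion to $\C^a$ form a closed analytic subset. The intersection of all these subsets is invariant, analytic and different from $X$. So it is empty. The local submersions $\varphi$ therefore define a non-singular holomorphic foliation of codimension $a$ on $X$. It is $\Aut(X)$-invariant, and the differential of every meromorphic function vanishes along it.

Let $x\in X$, and choose $\varphi$ which is a submersion at $x$. The fibre over $\varphi(x)$ of the graph of $\varphi\colon X\dashrightarrow(\PP^1)^a$ projects to a compact analytic subset of $X$, which near $x$ is a plaque of the foliation. Let $Z$ be its irreducible component through $x$. It has codimension $a$, and by the identity theorem its smooth locus is tangent to the foliation. So $Z$ is locally a finite union of plaques, and it is the leaf through $x$. Thus all leaves are compact.

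Locally, each meromorphic function is pulled back from a transversal. Hence the holonomy of $Z$ at $x$ preserves the restriction of $\varphi$ to a transversal through $x$. This restriction is a coordinate system, so the holonomy is trivial. By the Reeb stability theorem, the leaf space $Y$ is a compact complex manifold of dimension $a$, and the projection $f\colon X\to Y$ is a submersion. All automorphisms and all meromorphic functions of $X$ descend to $Y$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-cases}]
(1) Let $X\subseteq L/R$, where $L$ is a connected complex Lie group and $R$ is a closed complex subgroup. We argue by induction on $\dim X$, and may assume that $X$ is irreducible. If $X$ has a non-empty invariant closed analytic subset $Z\neq X$, then $\Aut(Z)$ is Jordan by induction, and Theorem \ref{thm-subspace} applies. Otherwise $X$ is smooth, and we take $f\colon X\to Y$ as in Lemma \ref{lem-reduction}. The group $\Aut(Y)$ is Jordan by \cite[Corollary 1.2]{MPZ22}.

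Consider the normalizer map of Tits and Borel--Remmert. It is the holomorphic map from $L/R$ to a Grassmannian of $\Lie L$ which sends a point to the Lie algebra of its stabilizer. Let $R_0$ be the neutral component of $R$, and let $R'$ be the normalizer of $R_0$ in $L$. Each fibre of this map is a translate of
$$R'/R=(R'/R_0)/(R/R_0).$$
This is a quotient of a complex Lie group by a discrete subgroup, so its cotangent bundle is trivial. By Lemma \ref{lem-reduction}, each fibre $F$ of $f$ is a submanifold of one of these fibres. Hence $\Omega^1_F$ is globally generated, and $\Aut(X)=\Aut(X,f)$ is strongly Jordan by Theorem \ref{thm-fibration}.

(2) Let $Z$ be the singular locus of $X$. The components of an equivariant resolution of $Z$ are compact complex manifolds of dimension at most $2$. Their automorphism groups are Jordan; for surfaces this is \cite[Theorem 1.6]{PS21}. So $\Aut(Z)$ is Jordan, and Theorem \ref{thm-subspace} applies to $\Aut(X)=\Aut(X,Z)$.
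\end{proof}

\end{document}
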